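\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\tR}{\tilde{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pf}{\noindent Proof - }

\begin{document}
\title{\large\bf A Short Derivation of the Painlev\'e Evaluations of Symmetric Gap
Probabilities in Finite Gaussian and Jacobi Unitary Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witte, Forrester and Cosgrove found second and third order differential equations for three reflection symmetric gap probabilities of the $N\times N$ Gaussian and Jacobi unitary ensembles, and solved them in terms of Painlev\'e-V and Painlev\'e-VI transcendents. We give a short proof of this theorem. Three elementary integrals of orthogonal polynomials and one telescoping sum lead to a first order system common to all three cases. The differential equations are rearrangements of this system, and a rational change of variables turns it into the Hamiltonian form of Painlev\'e-V or VI. Fredholm determinants, ladder operators and the classification of second degree equations are not needed, and each calculation can be done by hand. The transcendents are obtained explicitly from the values of the polynomials at the edge of the gap.
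\end{abstract}

\noindent AMS classification - primary: 60B20, secondary: 34M55, 33C47

\section{Introduction}

Gap probabilities of random matrices have been linked with the Painlev\'e equations since the work of Jimbo, Miwa, M\^ori and Sato \cite{JMMS} on the sine kernel. For the finite classical unitary ensembles, gaps with one free endpoint were treated in \cite{TW,ASV,HS}. Witte, Forrester and Cosgrove \cite{WFC} showed that one transcendent is still enough for certain gaps with two free endpoints, placed symmetrically about the origin. The aim of this paper is a simpler proof of their theorem.

Let $E_2$ be the probability that a set $I$ contains no eigenvalue, when the eigenvalue p.d.f.\ is proportional to
\begin{equation}
 \prod_{l=1}^N w_2(x_l)\prod_{1\le j<k\le N}(x_k-x_j)^2 .
\end{equation}
With $N\ge1$ and $\alpha>-1$, the three cases are
\begin{equation}
\begin{array}{lll}
 \text{(G)} & w_2(x)=e^{-x^2}, & I=(-\infty,-s)\cup(s,\infty),\\
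 \text{(E)} & w_2(x)=(1-x^2)^\alpha \text{ on } (-1,1), & I=(-1,-s)\cup(s,1),\\
 \text{(I)} & w_2(x)=(1-x^2)^\alpha \text{ on } (-1,1), & I=(-s,s).
\end{array}
\end{equation}
The theorem has two parts. First, the logarithmic derivative of $E_2$ satisfies an explicit differential equation, of second order in case (G) and third order in cases (E) and (I). These are Propositions 4, 9 and 15 of \cite{WFC}, and Propositions \ref{p:G} and \ref{p:J} below. Second, the general solution of each equation is an explicit rational function of a Painlev\'e-V or VI transcendent and its derivative. This is the main result of Section 5 of \cite{WFC}, and forms Propositions \ref{p:V} and \ref{p:VI} below. The expansions, scaling limits and further examples in \cite{WFC} are not revisited.

The original proof specialises the Tracy--Widom equations \cite{TW} for the resolvent kernel, eliminates the auxiliary functions, and identifies the outcome with equations in Chazy's list. A more elementary route to differential equations for symmetric gaps uses ladder operators. It was followed for the Gaussian weight in \cite{CCG} (see \cite{LCF} for a correction), and by Min and Chen \cite{MC} for case (I) with $\alpha>0$. There $P_n'(x)$ is expanded with coefficients rational in $x$, and residues are taken in three compatibility conditions. The resulting equations are not reduced to Painlev\'e-VI in \cite{MC}. One can also split $E_2$ into two single-interval probabilities \cite{Fo,LCF}, but this leads to two transcendents rather than one.

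The work closest to ours is \cite{MC}, and we use its variables. For case (I) it contains the identities of Proposition \ref{p:three}, and equivalents of (\ref{riccati}), (\ref{sigma}) and (\ref{lambda-value}), mostly as consequences of the compatibility conditions. Our point is that the ladder operators can be dropped: one integration by parts, differenced in $n$ and differentiated in $s$, closes the system in all three cases together. Combining integration by parts with a deformation of the weight is the Laguerre--Freud method; see \cite{Ma}, and \cite{DM} for the weight of case (G). Telescoping in $n$ is also how the sum rule of the ladder operator theory arises \cite{CI}. The quantities $A_\pm$ below occur, up to sign, in \cite{WFC}, and first integrals of the type (\ref{lambda}) occur in \cite{WFC,WF}. The second saving is that we pass directly from the first order system to Hamilton's equations. The only results quoted are textbook facts on orthogonal polynomials \cite{Sz} and the standard Hamiltonians of Painlev\'e-V and VI.

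Section 2 derives the first order system. Sections 3 and 4 read off the Gaussian and Jacobi equations, and Section 5 gives the reductions to Painlev\'e transcendents.

\section{The General Formalism}

\subsection{Three Integrals}

Put $(\kappa,g)=(0,1)$ for the Gaussian weight and $(\kappa,g)=(1,\alpha)$ for the Jacobi weight, and set
\[
 m(x)=1-\kappa x^2,\qquad \mu_n=g+\kappa n,\qquad \nu_n=2\mu_n+\kappa .
\]
Then $m(x)w_2'(x)=-2gxw_2(x)$, and $m(x)w_2(x)$ vanishes at the ends of the support. We write $m$ for $m(s)$ and $D$ for $m\,d/ds$. A prime on a function of $s$ means $d/ds$.

Let $J$ be the complement of $I$ in the support, and let $\langle f\rangle=\int_J fw_2\,dx$. Let $P_n(x)=x^n-S_nx^{n-2}+\cdots$ be the monic orthogonal polynomials for $\langle\cdot\rangle$, and $h_n=\langle P_n^2\rangle$. Their coefficients are analytic in $s$, $P_n$ has the parity of $n$, and
\begin{equation}\label{rec}
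 xP_n=P_{n+1}+\beta_nP_{n-1},\qquad \beta_n=h_n/h_{n-1}=S_{n+1}-S_n,
\end{equation}
with $\beta_0=S_0=S_1=0$. By Heine's formula $E_2$ is a constant multiple of $h_0h_1\cdots h_{N-1}$. Also $P_n(s)\ne0$. Indeed $P_n(x)$ or $P_n(x)/x$ is an orthogonal polynomial in $x^2$ on an interval with endpoint $s^2$, and the zeros of such a polynomial are interior.

\begin{definition}
Let $\omega=w_2(s)$ in cases (G) and (E), and $\omega=-w_2(s)$ in case (I). Put
\[
 U_n=\omega P_n(s)^2/h_n,\qquad r_n=\omega P_n(s)P_{n-1}(s)/h_{n-1},\qquad r_0=0 .
\]
\end{definition}
From (\ref{rec}) we have
\begin{equation}\label{alg}
 r_n+r_{n+1}=sU_n,\qquad r_n^2=\beta_nU_nU_{n-1}.
\end{equation}

\begin{proposition}\label{p:three}
For $n\ge0$,
\begin{gather}
 h_n'=2U_nh_n,\qquad S_n'=2sr_n-2\beta_nU_n, \label{flow}\\
 2mr_n=n-2\kappa S_n-\nu_n\beta_n. \label{string}
\end{gather}
\end{proposition}
\pf For an even polynomial $f$ with $s$-dependent coefficients, $\langle f\rangle'=\langle\partial_sf\rangle+2\omega f(s)$. Taking $f=P_n^2$ gives the first identity. The other two are trivial for $n=0$, so let $n\geq1$. Taking $f=xP_nP_{n-1}$, for which $\langle f\rangle=h_n$, gives $h_n'=(2sr_n-S_n')h_{n-1}$. This is the second identity.

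Finally, integrate the $x$-derivative of $m(x)w_2P_nP_{n-1}$ over $J$. The boundary terms give $2mr_nh_{n-1}$. The integrand is $w_2$ times
\[
 \bigl[m(x)\partial_xP_n+\kappa nxP_n\bigr]P_{n-1}
 +\bigl[m(x)\partial_xP_{n-1}-(2g+2\kappa+\kappa n)xP_{n-1}\bigr]P_n .
\]
The two brackets are $(n-2\kappa S_n)x^{n-1}+\cdots$ and $-\nu_nx^n+\cdots$, so orthogonality gives (\ref{string}). $\square$

\medskip
The functions to be characterised are
\begin{equation}\label{R}
 R=\tfrac12(\ln E_2)'=\sum_{n<N}U_n,\qquad \tR=-r_N/s .
\end{equation}
These are the functions so named in \cite{WFC}, except that in case (I) our $R$ has the opposite sign. To check this for $\tR$, which \cite{WFC} defines as $(-1)^NR(-s,s)$ with $R(x,y)$ the resolvent kernel, write the correlation kernel as $K_N(x,y)=\phi(x)^T\phi(y)$, where $\phi$ is the column of the first $N$ orthonormal functions. The resolvent kernel on $I$ is $\phi(x)^T(\int_J\phi\phi^T)^{-1}\phi(y)$, which is unchanged by a change of basis (cf.\ \cite{BS}). In case (G) therefore $R(-s,s)=\sum_{n<N}(-1)^nU_n=(-1)^{N-1}r_N/s$, by (\ref{alg}).

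As the gap closes, that is as $s\to\infty,1,0$ in the respective cases, $h_n$ and the coefficients of $P_n$ tend to their classical values. This gives the boundary conditions of \cite{WFC},
\begin{equation}
 |R|\sim K_N(s,s),\qquad\text{and in case (G)}\quad \tR\sim(-1)^NK_N(-s,s).
\end{equation}

\subsection{The Coupled Equations}

From now on $\mu=\mu_N$, which is $1$ in case (G) and $N+\alpha$ otherwise.

\begin{definition}
The basic system, for functions $r\not\equiv0$, $A_+$ and $A_-$, is
\begin{align}
 Dr&=A_+-A_-, \label{Sa}\\
 \mp DA_\pm&=2A_+A_-/r+cA_\pm-2m(2\mu\pm\kappa)r^2, \label{Sb}
\end{align}
where $c=4mr/s-2\mu s$. We also write
\begin{equation}\label{sigma}
 \Sigma=A_++A_-,\qquad \sigma=\Sigma-2\mu sr+2mr^2/s,\qquad H=\mu s+2mr/s .
\end{equation}
\end{definition}
Suppose (\ref{Sa}) holds and $A_\pm\not\equiv0$, and put $V=r^2/A_\pm$. Since $D\ln A_\pm=2(A_+-A_-)/r-D\ln V$, equation (\ref{Sb}) is equivalent to
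\begin{equation}\label{riccati}
 \pm DV=2r+cV-2m(2\mu\pm\kappa)V^2 .
\end{equation}

\begin{proposition}\label{p:sys}
Let $A_n^+=\nu_n\beta_nU_{n-1}$ and $A_n^-=\nu_{n-1}\beta_nU_n$, with $A_0^\pm=0$. Then $r=r_N$, $A_\pm=A_N^\pm$ solve the basic system, and $\sigma=mR$.
\end{proposition}
\pf Differentiate (\ref{string}), using (\ref{flow}) and its consequence $\beta_n'=2\beta_n(U_n-U_{n-1})$. The terms in $sr_n$ cancel and leave
\begin{equation}\label{Dr}
 Dr_n=A_n^+-A_n^- ,
\end{equation}
which gives (\ref{Sa}). Next put $d=r_{n+1}-r_n$. The difference of (\ref{string}) at $n+1$ and $n$ is $\nu_{n+1}\beta_{n+1}-\nu_{n-1}\beta_n=1-2md$, while (\ref{alg}) gives $\beta_{n+1}U_{n+1}-\beta_nU_{n-1}=sd$. Hence
\begin{equation}\label{pair}
 A_{n+1}^+-A_n^-=(1-2md)U_n,\qquad A_{n+1}^--A_n^+=\nu_nsd .
\end{equation}

Add these two equations. When $n$ increases by one, $2mr_n^2/s$ increases by $2mU_nd$ and $2\mu_nsr_n$ by $\nu_nsd+\kappa s^2U_n$. So $A_n^++A_n^--2\mu_nsr_n+2mr_n^2/s$ increases by $mU_n$. It vanishes at $n=0$, and thus $\sigma=mR$.

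Now subtract them. By (\ref{Dr}) and (\ref{alg}) the left side is $D(sU_n)$, so
\[
 sDU_n=\kappa s^2U_n-(2mU_n+\nu_ns)d .
\]
Take $n=N$ (upper signs) or $n=N-1$ (lower signs). Then $d=\pm(sU_n-2r)$ and $\nu_n=2\mu\pm\kappa$, and the last equation is (\ref{riccati}) for $V=U_n/\nu_n=r^2/A_\pm$. This proves (\ref{Sb}), unless $\nu_n=0$. That happens only for the lower sign with $N=1$, $\alpha=-\frac12$, when both sides of (\ref{Sb}) vanish. $\square$

\begin{proposition}\label{p:int}
Given (\ref{Sa}), the two equations (\ref{Sb}) are equivalent to
\begin{equation}\label{sumdiff}
 \Sigma'=-cr'+4\kappa r^2,\qquad -D^2r=4A_+A_-/r+c\Sigma-8\mu mr^2,
\end{equation}
and these are respectively equivalent to
\begin{equation}\label{short}
 \sigma'=-2\mu r-2mr^2/s^2,\qquad D^2\ln r=H^2-(\sigma/r+\mu s)^2 .
\end{equation}
The basic system has the first integral
\begin{equation}\label{lambda}
 \lambda=A_+A_-/r^2+4\mu mr-2\kappa s\sigma .
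\end{equation}
For the solution of Proposition \ref{p:sys},
\begin{equation}\label{lambda-value}
 \lambda=2N\ \text{ in case (G)},\qquad \lambda=N(N+2\alpha)\ \text{ in cases (E) and (I)}.
\end{equation}
\end{proposition}
\pf Equations (\ref{sumdiff}) are the difference and the sum of (\ref{Sb}). By (\ref{sigma}),
\[
 \sigma'=(\Sigma'+cr'-4\kappa r^2)-2\mu r-2mr^2/s^2,
\]
which settles the first equivalence. Since $4A_+A_-=\Sigma^2-(Dr)^2$, the second equation in (\ref{sumdiff}) reads $D^2\ln r=c^2/4+8\mu mr-(\Sigma/r+c/2)^2$. Here $c^2/4+8\mu mr=H^2$ and $\Sigma/r+c/2=\sigma/r+\mu s$.

From (\ref{Sa}) and (\ref{Sb}),
\[
 (A_+A_-/r^2)'=2(2\mu+\kappa)A_--2(2\mu-\kappa)A_+=-4\mu Dr+2\kappa\Sigma .
\]
Now $Dr=(mr)'+2\kappa sr$, and by (\ref{sigma}) and (\ref{short})
\begin{equation}\label{Sig}
 \Sigma=(s\sigma)'+4\mu sr .
\end{equation}
Hence $\lambda'=0$. For the solution of Proposition \ref{p:sys} let the gap close. Then $mr$ and $s\sigma$ tend to $0$, and $A_+A_-/r^2=(4\mu^2-\kappa^2)\beta_N$ tends to its classical value. For the Hermite polynomials $4\beta_N=2N$, and for the symmetric Jacobi polynomials $(4\mu^2-1)\beta_N=N(N+2\alpha)$. $\square$

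\medskip
Statements about general solutions are local. We call a solution \emph{generic} if its initial data avoid the proper algebraic subset on which a quantity we divide by vanishes. For the gap probabilities themselves, non-vanishing is checked in each case.

\section{The Gaussian Ensemble}

\begin{proposition}\label{p:G}
In case (G),
\begin{multline}\label{G1}
 \bigl[s\tR''+2\tR'+8Ns\tR+24s^2\tR^2\bigr]^2\\
 =4(s+2\tR)^2\bigl[(\tR+s\tR')^2+8Ns^2\tR^2+16s^3\tR^3\bigr]
\end{multline}
and, with $h=\sqrt{s^2-2R'}$,
\begin{equation}\label{G2}
 sR''+2R'=2s(s-h)-2h\sqrt{(R+sR')^2-4s^2(s-h)R-2Ns^2(s-h)^2}.
\end{equation}
The branches are $h=s-2\tR$ and, for the second root, $-(s\tR)'$. More generally, $R=\sigma$ and $\tR=-r/s$ solve these equations for every solution of the basic system with $\kappa=0$, $\mu=1$, $\lambda=2N$. Each generic solution of either equation arises from exactly one such solution.
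\end{proposition}
\pf Here $A_+A_-=(2N-4r)r^2$, so (\ref{Sa}) and (\ref{sumdiff}) give
\begin{gather}
 \Sigma^2=(r')^2+8Nr^2-16r^3, \label{energy}\\
 r''+8Nr-24r^2=-c\Sigma,\qquad \Sigma'=-cr'. \label{two}
\end{gather}
As $r=-s\tR$ and $c=-2(s+2\tR)$, squaring the first equation in (\ref{two}) gives (\ref{G1}).

The equation $R'=-2r-2r^2/s^2$ in (\ref{short}) says that $h=s+2r/s$, or $s(s-h)=-2r$. Differentiating it gives $sR''+2R'=-4r-2hr'$. By the same equation and (\ref{Sig}), we can write (\ref{energy}) as $(r')^2=(R+sR')^2+8srR-8Nr^2$. Together these are (\ref{G2}).

Conversely, a generic solution of (\ref{G1}) determines $r$ and a root $\Sigma$ of (\ref{energy}) satisfying the first equation in (\ref{two}). A generic solution of (\ref{G2}) determines $r$ through $h$, and $\Sigma$ through (\ref{sigma}), and these satisfy (\ref{energy}) and the second equation in (\ref{two}). In either case the derivative of (\ref{energy}), namely $\Sigma\Sigma'=r'(r''+8Nr-24r^2)$, supplies the missing equation. By Proposition \ref{p:int}, $A_\pm=\frac12(\Sigma\pm r')$ then solve the basic system with $\lambda=2N$. $\square$

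\section{The Jacobi Ensemble}

\begin{proposition}\label{p:J}
In cases (E) and (I), with $m=1-s^2$, the function $\sigma=mR$ satisfies
\begin{multline}\label{J}
 m^2\sigma'''-2sm\sigma''-\frac{2m\sigma'}{s^2}-\frac{m^2(\sigma'')^2}{\sigma'}
 -\frac{\mu s(H-\mu s)}{2\sigma'H^2}\Bigl(m\sigma''-\frac{2\sigma'}{s}\Bigr)^2\\
 -4\mu H\sigma-2(H-\mu s)\Bigl(\frac{\mu}{s}+H\sigma'\Bigr)
 +\frac{2\sigma^2H(H+\mu s)}{s^2\sigma'}=0,
\end{multline}
where $H=\sqrt{\mu^2s^2-2m\sigma'}$, on the branch (\ref{sigma}). More generally, generic solutions of (\ref{J}) correspond one-to-one to generic solutions of the basic system with $\kappa=1$.
\end{proposition}
In the notation of \cite{WFC}, $\mu=-\alpha_1$. Equation (\ref{J}) is Proposition 9 there, and changing the sign of $\sigma$ gives Proposition 15.

\medskip
\pf The first equation in (\ref{short}) is the relation $H^2=\mu^2s^2-2m\sigma'$. Assuming it, we show that (\ref{J}) is a multiple of the second. Put
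\[
 \xi=2mr/s^2,\qquad \zeta=H/s=\xi+\mu,\qquad \ell=D\ln\xi,\qquad f=\frac{2\zeta}{\zeta+\mu}.
\]
Then $\sigma'=-r(\zeta+\mu)$ and
\[
 D\ln r=\ell+\frac2s,\qquad D\ln\sigma'=f\ell+\frac2s,\qquad Df=\frac{2\mu\xi\ell}{(\zeta+\mu)^2}.
\]
The first four terms of (\ref{J}) add up to
\[
 \sigma'\bigl[D^2\ln\sigma'-2m/s^2\bigr]=\sigma'\bigl[D(f\ell)-4m/s^2\bigr].
\]
The fifth is $-\sigma'\ell\,Df$, because $m\sigma''-2\sigma'/s=\sigma'f\ell$. Since $D\ell=D^2\ln r+2m/s^2$ and $\sigma'f=-2\zeta r$, the first line of (\ref{J}) equals
\[
 \sigma'\bigl[fD\ell-4m/s^2\bigr]=-2\zeta r\,D^2\ln r+2\mu\xi .
\]
The three remaining terms add up to $-2\mu\xi-2\zeta r\,[2\mu s\sigma/r+2m\sigma'+\sigma^2/r^2]$. So the left side of (\ref{J}) is
\[
 -2\zeta r\bigl[D^2\ln r+(\sigma/r+\mu s)^2-H^2\bigr],
\]
and Proposition \ref{p:int} gives the equivalence.

For the gap probabilities, $H$ and $H+\mu s$ have non-zero limits as the gap closes. In case (E) this is because $mr\to0$ and $\mu>0$. In case (I) it is because the classical $P_NP_{N-1}$ has a simple zero at the origin. Hence neither $H$ nor $\sigma'$ vanishes identically. $\square$

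\medskip
Although we shall not need it, the Chazy equation of \cite[Section 5]{WFC} follows as (\ref{G1}) did. Write (\ref{lambda}) as $A_+A_-/r^2=\lambda-4\mu r+4mr^2+2s\Sigma$ and put $Z=\Sigma-4sr^2$. Then (\ref{Sa}) and (\ref{sumdiff}) give
\begin{gather*}
 Z^2=(Dr)^2+4r^2(\lambda-4\mu r+4r^2),\\
 D^2r+4\lambda r-24\mu r^2+32r^3=\bigl[2\mu s-4(1+s^2)r/s\bigr]Z .
\end{gather*}
Eliminating $Z$ yields that equation, for $y=2r/s$ and with $K_1=4\lambda+4$.

\section{Reductions to Painlev\'e Transcendents}

With a dot denoting $d/dt$, the fifth and sixth Painlev\'e equations with parameters $(\hat\alpha,\hat\beta,\hat\gamma,\hat\delta)$ are
\begin{align*}
 \ddot w&=\Bigl(\frac1{2w}+\frac1{w-1}\Bigr)\dot w^2-\frac{\dot w}{t}
 +\frac{(w-1)^2}{t^2}\Bigl(\hat\alpha w+\frac{\hat\beta}{w}\Bigr)
 +\frac{\hat\gamma w}{t}+\frac{\hat\delta w(w+1)}{w-1},\\
 \ddot w&=\frac12\Bigl(\frac1w+\frac1{w-1}+\frac1{w-t}\Bigr)\dot w^2
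 -\Bigl(\frac1t+\frac1{t-1}+\frac1{w-t}\Bigr)\dot w\\
 &\qquad+\frac{w(w-1)(w-t)}{t^2(t-1)^2}
 \Bigl(\hat\alpha+\frac{\hat\beta t}{w^2}+\frac{\hat\gamma(t-1)}{(w-1)^2}
 +\frac{\hat\delta t(t-1)}{(w-t)^2}\Bigr).
\end{align*}
Each is equivalent, by elimination of $p$, to a system $\vartheta w=\partial_p\cK$, $\vartheta p=-\partial_w\cK$ (Malmquist, Okamoto \cite{Ok}; see Section 2.1 of \cite{FW5} and of \cite{FW6}). For Painlev\'e-V, $\vartheta=t\,d/dt$ and, with $\eta=\pm1$,
\begin{equation}\label{KV}
\begin{split}
 \cK={}&w(w-1)^2p^2-\bigl[\theta_0(w-1)^2+\theta_1w(w-1)+\eta tw\bigr]p\\
 &+\tfrac14\bigl[(\theta_0+\theta_1)^2-\theta_\infty^2\bigr](w-1).
\end{split}
\end{equation}
The parameters are $\bigl(\frac12\theta_\infty^2,-\frac12\theta_0^2,-\eta(\theta_1+1),-\frac12\bigr)$, and the two signs of $\eta$ are related by $t\mapsto-t$. For Painlev\'e-VI with $\hat\gamma=0$, $\vartheta=t(t-1)\,d/dt$ and
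\begin{equation}\label{KVI}
\begin{split}
 \cK={}&w(w-1)(w-t)p^2-(w-1)\bigl[\theta_0(w-t)+(\theta_t-1)w\bigr]p\\
 &+\tfrac14\bigl[(\theta_0+\theta_t-1)^2-\theta_\infty^2\bigr](w-1),
\end{split}
\end{equation}
up to a function of $t$ alone. The parameters are $\bigl(\frac12\theta_\infty^2,-\frac12\theta_0^2,0,\frac12(1-\theta_t^2)\bigr)$.

Let $t=s^2$ and fix $\ep=\pm1$. Put $V=r^2/A_-$ if $\ep=1$ and $V=r^2/A_+$ if $\ep=-1$. The integral (\ref{lambda}) is linear in the other of $A_\pm$, with coefficient $1/V-2\kappa s$. Where this is non-zero, $V$ and $r$ are coordinates on a level set of $\lambda$. On that set the basic system is therefore equivalent to (\ref{riccati}) and (\ref{Sa}), that is to
\begin{align}
 -\ep DV&=2r+cV-2m(2\mu-\ep\kappa)V^2, \label{Ta}\\
 \ep Dr&=\Sigma-2r^2/V, \label{Tb}
\end{align}
with $\Sigma$ and $\sigma$ determined by
\begin{equation}\label{Tc}
 \Sigma=\sigma+2\mu sr-2mr^2/s=r^2/V+V(\lambda-4\mu mr+2\kappa s\sigma).
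\end{equation}
For the gap probabilities we allow either sign of $\ep$ when $N\ge2$, and take $\ep=-1$ when $N=1$. Then $V=U_n/\nu_n$, where $n=N-\frac12(1+\ep)\ge1$.

\subsection{The Gaussian Case}

\begin{proposition}\label{p:V}
Let $w$ solve Painlev\'e-V in $t=s^2$ with parameters
\[
 \bigl(\tfrac18N^2,\ -\tfrac18(N-\ep)^2,\ \tfrac12\ep,\ -\tfrac12\bigr),
\]
and put $M=N(w-1)^2+2s^2w$. Then
\begin{equation}\label{solV}
 R=\frac{(sw'+1-w)^2-M^2}{8sw(w-1)^2},\qquad
 \tR=\frac{\ep(sw'+1-w)-M}{4sw(w-1)},\qquad h=s-2\tR
\end{equation}
solve (\ref{G2}) and (\ref{G1}), and every generic solution of either equation has this form. The gap probability (G) corresponds to $w=-r_{N-\ep}/r_N$.
\end{proposition}
\pf Put $z=2\ep sV$ and $q=r/(2sV)$, so that $r=\ep qz$. With $\vartheta=t\,d/dt=\frac s2\,d/ds$, equations (\ref{Ta})--(\ref{Tc}) become
\begin{gather*}
 \vartheta z=\tfrac12z-z(z+\ep t)(2q-1),\qquad
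 \vartheta(qz)=z\bigl(\tfrac12\ep N-qz-\ep tq^2\bigr),\\
 sR=2q(q-1)z(z+\ep t)+\ep Nz .
\end{gather*}
The first two give
\begin{equation}\label{dq}
 \vartheta q=q(q-1)(2z+\ep t)+\tfrac12(\ep N-q).
\end{equation}
Thus $\vartheta q=\partial_z\cK$ and $\vartheta z=-\partial_q\cK$, where
\[
 \cK=q(q-1)z(z+\ep t)+\tfrac12(\ep N-q)z .
\]
The substitution $q=1/(1-w)$, $z=(w-1)^2p$ is canonical, since $z\,dq=p\,dw$. It turns $\cK$ into (\ref{KV}) with $\eta=-\ep$, $\theta_0=\frac12(1-\ep N)$, $\theta_1=-\frac12$ and $\theta_\infty=\frac12N$, which give the stated parameters.

In terms of $w$, equation (\ref{dq}) reads $sw'+1-w=4zw+\ep M$. Substituting this value of $z$ into the formula for $sR$ and into $\tR=-\ep qz/s$ gives (\ref{solV}). The map $(V,r)\mapsto(w,p)$ is birational, so Proposition \ref{p:G} completes the correspondence between generic solutions. That (\ref{solV}) solves the equations is then a rational identity in $s,w,w'$, valid wherever the formulae are defined.

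For the gap probability, $w=1-sU_n/r_N=-r_{N-\ep}/r_N$ by (\ref{alg}). This is never $0$, $1$ or $\infty$, because no $P_j(s)$ vanishes. $\square$

\subsection{The Jacobi Cases}

\begin{proposition}\label{p:VI}
Let $\lambda$ be a constant, let $w$ solve Painlev\'e-VI in $t=s^2$ with parameters
\[
 \bigl(\tfrac18,\ -\tfrac18(1-2\ep\mu)^2,\ 0,\ \tfrac12(1+\lambda-\mu^2)\bigr),
\]
and put $X=s(s^2-1)w'-(w-1)(w+s^2)$. Then
\begin{equation}\label{solVI}
 \sigma=-\frac{X^2}{8sw(w-1)(w-s^2)}-\frac{s(w-1)(\lambda w-\mu^2s^2)}{2w(w-s^2)},
 \qquad H=\frac{2\mu s^2-\ep X}{2sw}
\end{equation}
solve (\ref{J}) wherever its terms are defined, and every generic solution of (\ref{J}) has this form. The gap probabilities (E) with $\alpha\ne0$, and (I), correspond to
\[
 \lambda=N(N+2\alpha),\qquad w=\frac{\nu_ns}{\nu_ns+2mU_n}.
\]
\end{proposition}
These are the formulae of \cite{WFC} with $K_1=4\lambda+4$. The omitted case, (E) with $\alpha=0$, is elementary and has to be left out. There $E_2=s^{N^2}$ by scaling, $w\equiv s^2$, and the expression for $\sigma$ is indeterminate.

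\medskip
\pf Put $u=2mV/s$. Since $2mDV=sDu+(1+t)u$, equation (\ref{Ta}) is
\begin{equation}\label{du}
 sDu=-\ep(1+u)(4mr-2\mu tu)-u(1+t+tu).
\end{equation}
Let $a=\ep\mu$, and define $w$, $\rho$ and $\Phi$ by
\[
 w=\frac1{1+u},\qquad \ep mr=(1-w)\rho,\qquad s\sigma=2(1-w)\Phi .
\]
With $\vartheta=t(t-1)\,d/dt=-\frac s2D$, equations (\ref{du}), (\ref{Tc}) and (\ref{Tb}) become in turn
\begin{align}
 \vartheta w&=(w-1)\bigl[2w\rho-at+\tfrac12(w+t)\bigr], \label{dw}\\
 (w-t)\Phi&=w\rho^2-at\rho+\tfrac14\lambda t, \label{Phi}\\
 \vartheta\ln r&=-m\Phi/\rho-at+(1+w)\rho . \notag
\end{align}
As $\vartheta\ln m=t$, the last equation is equivalent, given (\ref{dw}), to
\begin{equation}\label{drho}
 \vartheta\rho=-m\Phi-(w-1)\rho^2-\tfrac12(w-t)\rho .
\end{equation}

Choose $k$ with $k(2a-k)=\lambda$, and define $p$ by $\rho=(w-t)p+\frac12k$. Then (\ref{Phi}) makes $\Phi$ a polynomial,
\[
 \Phi=w(w-t)p^2+(kw-at)p+\tfrac14k^2,\qquad \partial_p\Phi=2w\rho-at .
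\]
Set
\[
 \cK=(w-1)\bigl[\Phi+\tfrac12(w+t)p+\tfrac14k\bigr].
\]
Equation (\ref{dw}) says that $\vartheta w=\partial_p\cK$. It can also be written
\[
 \vartheta(w-t)=(w-1)\partial_p\Phi+\tfrac12(w-t)(w+2t-1).
\]
Differentiating (\ref{Phi}) in $w$ at fixed $p$ gives $\rho^2+p\,\partial_p\Phi=\Phi+(w-t)\partial_w\Phi$. Hence (\ref{drho}) is equivalent to
\begin{align*}
 (w-t)\vartheta p&=\vartheta\rho-p\,\vartheta(w-t)\\
 &=-m\Phi-(w-1)(\rho^2+p\,\partial_p\Phi)-\tfrac12(w-t)\bigl[\rho+(w+2t-1)p\bigr]\\
 &=-(w-t)\bigl[\Phi+(w-1)\partial_w\Phi+\tfrac12(2w+t-1)p+\tfrac14k\bigr],
\end{align*}
that is to $\vartheta p=-\partial_w\cK$. Now $\cK$ is (\ref{KVI}) with $\theta_0=\frac12-a$, $\theta_t=a-k$ and $\theta_\infty=\frac12$. Since $(a-k)^2=\mu^2-\lambda$, these give the stated parameters.

By (\ref{dw}), $X=2(w-1)(2w\rho-at)$. Completing the square in (\ref{Phi}) gives
\[
 4w(w-t)\Phi=(2w\rho-at)^2+t(\lambda w-\mu^2t),
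\]
which is the formula for $\sigma$. The formula for $H$ follows from $H=\mu s+2\ep(1-w)\rho/s$. Again $(V,r)\mapsto(w,p)$ is birational, and Proposition \ref{p:J} gives the statements on general solutions, as in the Gaussian case.

It remains to check that the gap probabilities are not degenerate. Here $u=2mU_n/(\nu_ns)$ is finite and non-zero, so $w\not\equiv0,1$. The value $u\equiv-1$ would reduce (\ref{du}) to $0=1$. Finally, $w\equiv t$ is the same as $1/V\equiv2s$, or $U_n\equiv\nu_n/(2s)$. This is impossible in case (I), where $U_n<0$. In case (E) it forces $\alpha=0$, because $U_n$ is asymptotic to a positive multiple of $(1-s)^\alpha$ as $s\to1$. $\square$

\end{document}
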